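\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Id}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\Res}{Res}

\title{An elementary derivation of the\\ limit process of stationary TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik, Ferrari and P\'ech\'e found the limiting multi-point distribution of stationary TASEP near its characteristic line by analyzing a last passage percolation model. We give a short proof of their main theorem that starts from the definition of the model and works at stationarity throughout. An induction along a lattice path expresses the integrated distribution function as a finite determinant. A Schur complement turns this determinant into the formula of the theorem, with Laguerre functions in place of Airy functions, and the limit follows by dominated convergence. No determinantal point process, analytic continuation or trace norm estimate is needed.
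\end{abstract}

\section{Introduction and result}

\emph{Stationary TASEP.} In the totally asymmetric simple exclusion process (TASEP), each particle on $\mathbb Z$ attempts to jump one step to the right at rate one, and succeeds if the target site is empty. The Bernoulli measure of density $\rho\in(0,1)$ is invariant. Under this measure, the current across the characteristic line fluctuates on the scale $t^{1/3}$. Its limit law was discovered by Baik and Rains~\cite{BR} in a related growth model, conjectured for TASEP in~\cite{PS01}, and established in~\cite{FS}. Baik, Ferrari and P\'ech\'e~\cite{BFP} obtained the joint law at several points at distances of order $t^{2/3}$. Their main theorem concerns the percolation model below, and they deduce from it their results on TASEP and on queues. We give a new proof of that theorem.

\bigskip\noindent
\emph{Directed percolation model.} Put $p=1-\rho$ and $\chi=p\rho$. Let $w_{0,0}=0$, and let the other weights $w_{i,j}$, $i,j\ge0$, be independent and exponential, with rate $p$ if $j=0$, rate $\rho$ if $i=0$, and rate $1$ otherwise. Let $G(x,y)$ be the largest total weight of an up-right path from $(0,0)$ to $(x,y)$. For large $T$, put $\sigma=(T/\chi)^{1/3}$ and
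\begin{equation}\label{scaling}
\begin{gathered}
x(\tau)=\Big\lfloor p^2T+\tau\frac{2\chi^{4/3}}{1-2\chi}T^{2/3}\Big\rfloor,\qquad
y(\tau)=\Big\lfloor \rho^2T-\tau\frac{2\chi^{4/3}}{1-2\chi}T^{2/3}\Big\rfloor,\\
\ell(\tau,s)=T-\tau\frac{2(1-2\rho)\chi^{1/3}}{1-2\chi}T^{2/3}+s\sigma .
\end{gathered}
\end{equation}

\begin{defin}\label{def}
Given $\tau_1<\dots<\tau_m$ and $s\in\R^m$, let $X_s=\{(i,\xi):1\le i\le m,\ \xi>s_i\}$. Write $\Ai_i(\xi)=\Ai(\xi+\tau_i^2)$ and $\gamma_i(\xi)=e^{\frac23\tau_i^3+\tau_i\xi}$, and define
\begin{align*}
\widehat K_{ij}(\xi,\eta)&=\begin{cases}
\int_0^\infty \Ai_i(\xi+\lambda)\Ai_j(\eta+\lambda)e^{\lambda(\tau_i-\tau_j)}d\lambda,& i\le j,\\[3pt]
-\int_{-\infty}^0 \Ai_i(\xi+\lambda)\Ai_j(\eta+\lambda)e^{\lambda(\tau_i-\tau_j)}d\lambda,& i>j,
\end{cases}\\
\mathcal R&=s_1+\int_{s_1}^\infty d\eta\int_0^\infty d\lambda\,\frac{\Ai_1(\eta+\lambda)}{\gamma_1(\eta+\lambda)},\\
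\Psi_j(\eta)&=\gamma_j(\eta)-\int_0^\infty \Ai_j(\eta+\lambda)e^{-\tau_j\lambda}d\lambda,\\
\Phi_i(\xi)&=\int_{s_1}^\infty \frac{d\eta}{\gamma_1(\eta)}\int_0^\infty \Ai_i(\xi+\lambda)\Ai_1(\eta+\lambda)e^{\lambda(\tau_i-\tau_1)}d\lambda\\
&\quad+\frac{\Id_{[i\ge2]}}{\gamma_i(\xi)}\int_{-\infty}^{s_1-\xi}\frac{e^{-\eta^2/4(\tau_i-\tau_1)}}{\sqrt{4\pi(\tau_i-\tau_1)}}\,d\eta
-\int_0^\infty \Ai_i(\xi+\lambda)e^{\tau_i\lambda}d\lambda .
\end{align*}
\end{defin}

Determinants of kernels are given by their Fredholm series, and $\langle\cdot,\cdot\rangle$ is the integral of a product over $X_s$.

\begin{thm}[{\cite[Theorem 1.2]{BFP}}]\label{main}
Fix $\rho\in(0,1)$, $m\ge1$, $\tau_1<\dots<\tau_m$ and $s\in\R^m$. The operator $\Id-\widehat K$ is invertible on $L^2(X_s)$. With $g_m(\tau,s)=\mathcal R-\langle\Psi,(\Id-\widehat K)^{-1}\Phi\rangle$,
\begin{equation}\label{limit}
\lim_{T\to\infty}\Pb\Big(\bigcap_{k=1}^m\{G(x(\tau_k),y(\tau_k))\le\ell(\tau_k,s_k)\}\Big)
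=\sum_{k=1}^m\frac{\partial}{\partial s_k}\Big(g_m(\tau,s)\det(\Id-\widehat K)_{L^2(X_s)}\Big).
\end{equation}
\end{thm}

The proof in~\cite{BFP} follows the scheme of~\cite{BR,FS,IS}. It starts from the determinantal formula~\cite{Jo03,BP} for a non-stationary model with an exponential corner weight. It removes that weight by a shift argument, continues the result analytically to the stationary parameters, and then applies steepest descent to each term. Ferrari, Spohn and Weiss~\cite{FSW} treat a Brownian model and carry out the continuation after the scaling limit. For $m=1$, Emrah, Ferrari and Liu~\cite{EFL} avoid the shift and obtain a different formula, still using the Schur process and analytic continuation; their introduction surveys further work, including Rahman's two-time formula. The general results of~\cite{CFS,MQR} describe limits for random initial data by a variational problem or by an average over the initial data, and do not give~\eqref{limit}.

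The present proof differs from that of~\cite{BFP} in four ways. (a) The exact formula is derived in the stationary model itself, by an induction whose main step is the product rule. This replaces the imported determinantal formula, the auxiliary parameters and the continuation. (b) That formula is built from three families of scalar functions, so one asymptotic statement suffices. (c) The inequality $1+t\le e^t$ on a circle takes the place of the steepest descent estimates. (d) Monotonicity lets us differentiate after the limit. The convergence of derivatives, whose details are omitted in~\cite[Section 5]{BFP}, is not needed.

Several ideas are borrowed. Determinants whose columns are successive derivatives go back to Sch\"utz~\cite{Sch} and Warren~\cite{War}. For last passage times they appear in~\cite{Jo10,DW,JR}, which are the works closest to Section~\ref{S2}. In particular, Johansson~\cite{Jo10} derives the one-point Fredholm determinant of the model without boundary weights in this way, and~\cite[Theorem 2]{JR} treats several points in one column. Products of cut-offs and transition operators are familiar from~\cite{PS02,BCR,FSW}, and circular contours from~\cite{Jo03}. Integrating the distribution function is a limiting form of the shift argument of~\cite{BR}. The column operation in Section~\ref{S3} corresponds to the decomposition in~\cite[Proposition 3.1]{BFP}.

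We use no result of~\cite{BFP}. The outside inputs are classical: Fredholm's theory of bounded kernels, two Airy integrals and, for the invertibility only, Harris's inequality and the positivity of the Tracy--Widom distribution function.

\subsubsection*{Outline}
Section~\ref{S2} derives the finite determinant and Section~\ref{S3} converts it to Fredholm form. Section~\ref{S4} contains the asymptotics, and Section~\ref{S5} completes the proof. Appendix~\ref{AppA} matches the limit with Definition~\ref{def}, and Appendix~\ref{AppB} proves the invertibility.

\section{The finite determinant}\label{S2}

In this section and the next we fix thresholds $u_i>0$ and distinct lattice points $(x_i,y_i)$ with $0\le x_1\le\dots\le x_m$ and $N:=y_1\ge\dots\ge y_m\ge1$. Let $G^\circ$ be the last passage time when the weights on both axes are set to zero. We compute
\begin{equation}\label{H}
H(u)=\int_0^\infty\Pb\big(G(x_i,y_i)+r\le u_i\ \ \forall i\big)\,dr,\qquad
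H^\circ(u)=\Pb\big(G^\circ(x_i,y_i)\le u_i\ \ \forall i\big).
\end{equation}
The second quantity is a by-product, used only for invertibility.

Let $U$ and $D$ be the convolutions with the probability densities $pe^{-pz}\Id_{[z>0]}$ and $\rho e^{\rho z}\Id_{[z<0]}$. They are commuting bijections on tempered distributions, with
\[
U^{-1}=1+\partial/p,\qquad L:=D^{-1}=1-\partial/\rho .
\]
Each distribution to which we apply them is a bounded function plus a finite combination of the Dirac mass $\delta$ at $0$ and its derivatives, and equals $e^{\rho z}$ times a polynomial on $z<0$. This class is preserved by $U$, by $D$, and by the \emph{cut} $\bar P_u$, which is multiplication by $\Id_{(-\infty,u]}$ for $u>0$. Put
\[
\Pi_{ij}=U^{x_i-x_j}D^{y_j-y_i}\quad(i\ge j),\qquad
Q=\bar P_{u_m}\Pi_{m,m-1}\cdots\bar P_{u_2}\Pi_{21}\bar P_{u_1}.
\]
Thus $Q$ is the transition operator of a random walk killed above the thresholds. For $1\le k,n\le N$ define
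\begin{equation}\label{eL}
\begin{aligned}
e_0&=U^{x_1}L^N\Id_{(0,\infty)},& e_k&=\rho^{-1}U^{x_1}L^{N-k}\delta,\\
\Lambda_0^{x,y}\psi&=\textstyle\int_\R\psi,& \Lambda_n^{x,y}\psi&=(U^{-x}D^{y+1-n}\psi)(0-),
\end{aligned}
\end{equation}
and write $\Lambda_n^{(i)}=\Lambda_n^{x_i,y_i}$. For every $n\ge0$,
\begin{equation}\label{inv}
\Lambda_n^{x+1,y}U=\Lambda_n^{x,y}=\Lambda_n^{x,y-1}D .
\end{equation}

\begin{prop}\label{finite}
We have $H(u)=\det\big[\Lambda^{(m)}_nQe_k\big]_{n,k=0}^N$ and $H^\circ(u)=\det\big[\Lambda^{(m)}_nQe_k\big]_{n,k=1}^N$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{finite}]
Travel from $(0,N)$ to $(x_m,0)$ by unit right and down steps, through the points $(x_i,y_i)$ in order, and make a cut at each of these points. We carry along an $\R^{N+1}$-valued distribution $\psi$. It starts as $U^{-x_1}(e_0,\dots,e_N)$, and the three kinds of move act on it by $U$, $D$ and $\bar P_{u_i}$. At position $(x,y)$, for $0<v_0\le\dots\le v_y$, let
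\[
F(v)=\int_0^\infty\Pb\big(G(x,j)+r\le v_j\ \ \forall j\le y,\quad G(x_i,y_i)+r\le u_i\text{ for the cuts made so far}\big)\,dr .
\]
For $y<n\le N$ put $c_n=\Lambda_n^{x,y}\psi$. Later moves do not change these vectors. For steps this is~\eqref{inv}. For cuts it holds because $U^{-x}D^{y+1-n}$ is a differential operator when $n>y$.

We show by induction that there is a locally bounded function $\Theta$, vanishing on $(-\infty,0)$, such that $L^y\Theta=\psi$ modulo the span of $c_{y+1},\dots,c_N$ and
\begin{equation}\label{claim}
F(v)=C_0(v_0)\wedge\dots\wedge C_y(v_y)\wedge c_{y+1}\wedge\dots\wedge c_N,
\end{equation}
where, for $t>0$,
\[
C_0(t)=\int_0^t\Theta,\qquad C_j(t)=-p^{-x}e^{-\rho t}L^{j-1}\Theta(t)\quad(1\le j\le y).
\]
The exterior product of $N+1$ vectors is their determinant. Vectors in the span of $c_{y+1},\dots,c_N$ do not contribute to~\eqref{claim}, so we compute modulo this span. Since $\psi$ is bounded on $(0,\infty)$, the $C_j$ extend to locally Lipschitz functions on $[0,\infty)$. Moreover $C_0'=\Theta$, and $C_j'=\rho p^{-x}e^{-\rho t}L^j\Theta$ for $j\ge1$. Hence
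\begin{equation}\label{flag}
C_j'(t)\text{ is a scalar multiple of }C_{j+1}(t)\text{ for }j<y,\text{ and of }\psi(t)\text{ for }j=y.
\end{equation}
In particular Lemma~\ref{wedge} below applies to $C_0,\dots,C_y$, and we use its notation.

\smallskip
\emph{Start.} On $t>0$ take $\Theta_0=1$ and $\Theta_k=-e^{\rho t}(-\rho t)^{k-1}/(k-1)!$ for $k\ge1$. Then $L\Theta_1=\delta/\rho$ and $L\Theta_k=\Theta_{k-1}$ for $k\ge2$, so $L^N\Theta=\psi$. Apply the lemma with $w_j=w_{0,j}$, of rate $\rho$. For $j\ge1$, the components $0,\dots,j-1$ of $C_j^\flat=C_j+C_j'/\rho$ vanish and component $j$ equals $1$. Component $0$ of $C_0(t)$ is $t$. By triangularity, the first identity of the lemma gives
\[
C_0(v_0)\wedge\dots\wedge C_N(v_N)=\E\big[\min(v_0,t_1)_+\big]=\E\Big[\min_{0\le j\le N}\big(v_j-G(0,j)\big)_+\Big]=F(v).
\]

\emph{Right step.} Let $w_j=w_{x+1,j}$, with rates $(p,1,\dots,1)$. These weights are independent of everything that enters $F$. We have $G(x+1,j)=\max_{k\le j}(G(x,k)+w_k+\dots+w_j)$. So the conditions $G(x+1,j)+r\le v_j$, $j\le y$, are equivalent to $G(x,j)+r\le t_j$, $j\le y$, and the new $F$ is $\E\,F(t_0,\dots,t_y)$, with $F=0$ if $t_0\le0$. Replace $\Theta$ by $U\Theta$, and call the new columns $\widetilde C_j$. From $(p+\partial)U=p$ and $p+\rho=1$ we get
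\[
\widetilde C_0+\widetilde C_0'/p=C_0,\qquad \widetilde C_j+\widetilde C_j'=C_j\quad(j\ge1).
\]
The second identity of the lemma, applied to the $\widetilde C_j$, is therefore the new~\eqref{claim}.

\smallskip
\emph{Down step.} The new $F$ is obtained by letting $v_y\to\infty$. Both $D\psi$ and $L^{y-1}\Theta$ are mapped to $\psi$ by $L$. Hence $D\psi-L^{y-1}\Theta=ce^{\rho t}$ on $\R$ for some vector $c$. Evaluating on $t<0$ gives $c_y=(U^{-x}D\psi)(0-)=p^{-x}c$. Thus $L^{y-1}\Theta=D\psi$ modulo $c_y$, and we may keep $\Theta$. Also $C_y(t)=c_y-p^{-x}e^{-\rho t}D\psi(t)\to c_y$ as $t\to\infty$, which gives the new~\eqref{claim}.

\smallskip
\emph{Cut at $u=u_i$.} Since $G(x,j)$ increases with $j$, the new $F$ is the old one evaluated at $(\min(v_j,u))_j$. Keep $\Theta$ on $(-\infty,u]$, and continue it beyond $u$ as the solution of $L^y\Theta=0$ with matching derivatives of order less than $y$. The columns are unchanged on $[0,u]$. For $t\ge u$, \eqref{flag} and downward induction on $j$ show that $C_j(t)-C_j(u)$ lies in the span of $C_{j+1}(u),\dots,C_y(u)$. So, working from $j=y$ downwards, we can replace each $v_j>u$ by $u$ without changing the determinant. This is the new~\eqref{claim}.

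\smallskip
\emph{End.} At $(x_m,0)$ let $v_0\to\infty$. Then~\eqref{claim} becomes $H(u)=(\int\psi)\wedge c_1\wedge\dots\wedge c_N$. By~\eqref{inv} these vectors are $\Lambda_n^{(m)}Q(e_0,\dots,e_N)$ for $0\le n\le N$.

For $H^\circ$, run the same induction without the variable $r$, the lattice row $0$, the column $C_0$ and component $0$. At the start, $C_1\wedge\dots\wedge C_N=1$ by triangularity. In a right step the lemma applies to $\widetilde C_1,\dots,\widetilde C_y$, because $U\Theta(0)=0$. The other moves are unchanged.
\end{proof}

\begin{lem}\label{wedge}
Let $C_0,\dots,C_n$ be locally Lipschitz functions from $[0,\infty)$ to a finite-dimensional vector space. Suppose that $C_0(0)=0$, and that $C_j'(t)$ is a scalar multiple of $C_{j+1}(t)$ for $j<n$ and almost every $t$. Let $w_j$ be independent exponential variables of rates $\nu_j$, and put $C_j^\flat=C_j+C_j'/\nu_j$. Extend $C_j$ and $C_j^\flat$ by zero to $t<0$. For $0<v_0\le\dots\le v_n$, define $t_{n+1}=\infty$ and $t_j=\min(v_j,t_{j+1})-w_j$. Then
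\begin{align*}
C_0(v_0)\wedge\dots\wedge C_n(v_n)&=\E\big[C_0(\min(v_0,t_1))\wedge C_1^\flat(t_1)\wedge\dots\wedge C_n^\flat(t_n)\big]\\
&=\E\big[C_0^\flat(t_0)\wedge\dots\wedge C_n^\flat(t_n)\big].
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{wedge}]
Let $W_j(t)=C_0(\min(v_0,t))\wedge\dots\wedge C_{j-1}(\min(v_{j-1},t))\wedge C_j(t)$. It is locally Lipschitz on $\R$ and vanishes for $t\le0$, so $W_j(t)=\E\,(W_j+W_j'/\nu_j)(t-w_j)$. In $W_j'$ only the derivative of the last factor contributes. Indeed, for $k<j$, the $k$-th factor is constant when $t>v_k$, and its derivative is a multiple of the next factor when $t<v_k$. Therefore $W_j+W_j'/\nu_j=W_{j-1}(\min(v_{j-1},\cdot))\wedge C_j^\flat$, and averaging over $w_j$ alone gives
\[
W_j(\min(v_j,t_{j+1}))=\E_{w_j}\big[W_{j-1}(\min(v_{j-1},t_j))\wedge C_j^\flat(t_j)\big].
\]
Use this for $j=n,\dots,1$ to get the first identity. The second follows from $C_0(t)=\E\,C_0^\flat(t-w_0)$.
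\end{proof}

\section{Reduction to a Fredholm determinant}\label{S3}

We first describe the form shared by the exact formula and its limit. By \emph{data} we mean functions $A_i,B_i$, and $V_{ij}$ for $i>j$, such that for some $C,\kappa>0$
\begin{equation}\label{data}
|A_i(\xi)|,\,|B_i(\xi)|\le Ce^{-\kappa\xi}\quad(\xi\ge s_i),\qquad |V_{ij}(\xi)|\le Ce^{-\kappa|\xi|}\quad(\xi\in\R).
\end{equation}
Let $V$ be the kernel $\Id_{[i>j]}V_{ij}(\xi-\eta)$ on $X_s$, and define
\begin{equation}\label{objects}
\begin{aligned}
J_{ij}(\xi,\eta)&=\int_0^\infty A_i(\xi+\lambda)B_j(\eta+\lambda)\,d\lambda,\qquad K=J-V,\\
f_i(\xi)&=\int_{s_1}^\infty J_{i1}(\xi,\eta)\,d\eta+\Id_{[i\ge2]}\int_{\xi-s_1}^\infty V_{i1}-\int_\xi^\infty A_i,\\
h_j(\eta)&=1-\int_\eta^\infty B_j,\qquad R=s_1+\int_{s_1}^\infty(1-h_1).
\end{aligned}
\end{equation}
Choose $\kappa>\alpha_1>\dots>\alpha_m>0$. On $X_s$ we then have, for some $C',c>0$,
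\begin{equation}\label{bounds}
e^{\alpha_i\xi-\alpha_j\eta}|K_{ij}(\xi,\eta)|\le C'e^{-c(\xi+\eta)},\quad
e^{\alpha_i\xi}|f_i(\xi)|\le C'e^{-c\xi},\quad e^{-\alpha_j\eta}|h_j(\eta)|\le C'e^{-c\eta}.
\end{equation}
For the $V$ part of $K$, write $\alpha_i\xi-\alpha_j\eta=\frac12(\alpha_i+\alpha_j)(\xi-\eta)-\frac12(\alpha_j-\alpha_i)(\xi+\eta)$. The other bounds are immediate.

So $K$ is a Hilbert--Schmidt operator on $L^2_\alpha=L^2(X_s,e^{2\alpha_i\xi}d\xi)$, $f$ belongs to this space, and $h$ belongs to its dual. After conjugation, $K$ is a bounded kernel on a finite measure space, and Fredholm's theory applies (see~\cite[Section 3.4]{AGZ}). Namely, the $n$-th term of the Fredholm series is at most $C_1^nn^{n/2}/n!$ by Hadamard's inequality, the determinant is multiplicative, and it is nonzero exactly when $\Id-K$ is invertible. Put
\begin{equation}\label{cH}
\Delta(s)=\det(\Id-K),\qquad \cH(s)=\big(R-\langle h,(\Id-K)^{-1}f\rangle\big)\Delta(s)\quad\text{if }\Delta(s)\ne0 .
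\end{equation}

The data of the percolation model are as follows. Let $\mu_i=x_i/p+y_i/\rho$ and
\[
E_i(w)=\frac{(1+w/\rho)^{y_i}}{(1-w/p)^{x_i}},\qquad
a_i(z)=-\Res_{w=p}E_i(w)e^{-wz},\qquad b_i(z)=\Res_{w=-\rho}\frac{e^{wz}}{E_i(w)} .
\]
For $i>j$ let $\pi_{ij}$ be the probability density with which $\Pi_{ij}$ convolves. Set
\begin{equation}\label{Tdata}
A_i^T(\xi)=\sigma a_i(\mu_i+\sigma\xi),\quad B_i^T(\xi)=\sigma b_i(\mu_i+\sigma\xi),\quad V^T_{ij}(\xi)=\sigma\pi_{ij}(\mu_i-\mu_j+\sigma\xi).
\end{equation}
These are data for every $\kappa<\sigma\min(p,\rho)$. Write $\Delta^T$ and $\cH^T$ for the corresponding quantities~\eqref{cH}.

\begin{prop}\label{exact}
If $u_i=\mu_i+\sigma s_i>0$ for all $i$, then $\Delta^T(s)=H^\circ(u)>0$ and $\cH^T(s)=H(u)/\sigma$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{exact}]
We work in the variables $z=\mu_i+\sigma\xi$. Then~\eqref{objects} is formed from $a_i,b_i,\pi_{ij}$ on $X_u$, except that the first term of $R$ is $u_1-\mu_1$. The change of variables leaves $\Delta$ unchanged and multiplies $\cH$ by $\sigma$.

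The operators $U$ and $D$ divide the transform $\int e^{wz}\psi(z)dz$ by $1-w/p$ and by $1+w/\rho$. By partial fractions, a distribution whose transform $M$ is rational, with poles only at $p$ and $-\rho$, equals $-\Res_{p}Me^{-wz}$ for $z>0$ and $\Res_{-\rho}Me^{-wz}$ for $z<0$. We use this to evaluate convolution kernels.

\smallskip
\emph{Step 1: Expanding the cuts.} Let $e$ be a distribution in our class that decays exponentially, and define $\bar e(i,z)=(\Pi_{i1}e)(z)$ on $X_u$. Let $\zeta_i$ be the part removed by the $i$-th cut in the computation of $Qe$. Then
\[
\zeta_i=\bar e(i,\cdot)-\sum_{j<i}\Pi_{ij}\zeta_j\ \text{ on }(u_i,\infty),\qquad Qe=\Pi_{m1}e-\sum_i\Pi_{mi}\zeta_i .
\]
The first equation says that $\zeta=Y\bar e$, where $Y=(\Id+V)^{-1}$ exists because $V^m=0$. By~\eqref{inv}, the second gives
\begin{equation}\label{kill}
\Lambda_n^{(m)}Qe=\Lambda_n^{(1)}e-\langle\bar b_n,Y\bar e\rangle .
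\end{equation}
Here $\bar b_n(i,\cdot)$ is the function that represents $\Lambda^{(i)}_n$ on $(0,\infty)$. Thus $\bar b_0=1$, and for $n,k\ge1$
\[
\bar b_n(i,z)=\Res_{w=-\rho}\frac{(1+w/\rho)^{n-1}e^{wz}}{E_i(w)},\qquad
\bar e_k(i,z)=-\Res_{w=p}\frac{E_i(w)e^{-wz}}{\rho(1+w/\rho)^{k}} .
\]
Note that $\bar b_n=0$ for $n>N$. For $w'$ near $-\rho$, and $w$ near $p$ or equal to $0$,
\[
\sum_{n\ge1}\frac{(1+w'/\rho)^{n-1}}{\rho(1+w/\rho)^n}=\frac1{w-w'}=\int_0^\infty e^{-\lambda(w-w')}d\lambda .
\]
Integrating over small circles, we obtain
\begin{equation}\label{sums}
\sum_{n=1}^N\bar e_n\otimes\bar b_n=J,\qquad \frac1\rho\sum_{n=1}^N\bar b_n=1-h .
\end{equation}

\emph{Step 2: One row operation and one column operation.} Let $\theta=\Id_{(u_1,\infty)}$ and $\beta_n=\Lambda_n^{(1)}\theta=\int_{u_1}^\infty\bar b_n(1,z)dz$ for $n\ge1$. Since $Q\theta=0$, the determinant for $H(u)$ does not change if we replace $e_0$ and $\Lambda_0$ by
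\[
e_*=e_0-\theta+\sum_{k=1}^N\beta_ke_k,\qquad \Lambda_*=\Lambda_0-\frac1\rho\sum_{n=1}^N\Lambda_n .
\]
By~\eqref{sums}, $\Lambda_*$ is represented by $h$. For $z>0$ we have $\Pi_{i1}e_0(z)=1-\int_z^\infty a_i$. In particular $e_*$ decays exponentially. On $X_u$ we also have $1-\Pi_{i1}\theta(z)=\Id_{[i\ge2]}\int_{z-u_1}^\infty\pi_{i1}$. Together with~\eqref{sums}, this gives $\bar e_*=f$.

It remains to compute the first term in~\eqref{kill}. We drop the superscript $(1)$. For $n,k\ge1$, the definitions~\eqref{eL} give
\[
\Lambda_ne_k=\rho^{-1}(D^{k+1-n}\delta)(0-)=\Id_{[n=k]},\qquad \Lambda_ne_0=0,\qquad \Lambda_0e_k=1/\rho .
\]
The transform of $e_0-\theta$ is $(e^{wu_1}-E_1(w))/w$, so $\Lambda_0(e_0-\theta)=u_1-\mu_1$. Consequently $\Lambda_ne_*=0$, $\Lambda_*e_k=0$, and $\Lambda_*e_*=u_1-\mu_1+\rho^{-1}\sum_k\beta_k=R$.

\smallskip
\emph{Step 3: The Schur complement.} Let $\mathsf e$ be the row $(\bar e_1,\dots,\bar e_N)$, and let $\mathsf b$ be the column of functionals $\langle\bar b_n,\cdot\rangle$, $1\le n\le N$. Then $\mathsf e\mathsf b=J$, and we have shown that
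\[
H(u)=\det\begin{pmatrix}R-\langle h,Yf\rangle&-\langle h,Y\mathsf e\rangle\\ -\mathsf bYf&\Id-\mathsf bY\mathsf e\end{pmatrix},\qquad H^\circ(u)=\det(\Id-\mathsf bY\mathsf e).
\]
Now $\Id-K=(\Id+V)(\Id-Y\mathsf e\mathsf b)$, and $\det(\Id+V)=1$ since $V$ is strictly triangular in $i,j$. Hence $\Delta=\det(\Id-\mathsf bY\mathsf e)=H^\circ(u)$. This is positive, because the bulk weights are all small with positive probability. Finally,
\[
(\Id-K)^{-1}=Y+Y\mathsf e(\Id-\mathsf bY\mathsf e)^{-1}\mathsf bY,
\]
so the Schur complement of the lower right block is $R-\langle h,(\Id-K)^{-1}f\rangle$.
\end{proof}

\section{Asymptotic analysis}\label{S4}

Take $(x_i,y_i)=(x(\tau_i),y(\tau_i))$. For large $T$ these points are distinct and ordered as in Section~\ref{S2}. Since $p^2+\rho^2=1-2\chi$, the scaling~\eqref{scaling} gives
\begin{equation}\label{hyp}
\frac{x_i}T\to p^2,\qquad\frac{y_i}T\to\rho^2,\qquad\frac1{2\sigma^2}\Big(\frac{x_i}{p^2}-\frac{y_i}{\rho^2}\Big)\to\tau_i,\qquad \ell(\tau_i,s_i)=\mu_i+\sigma s_i+o(\sigma).
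\end{equation}

\begin{prop}\label{asym}
Fix $s$ and $\kappa>\max_i|\tau_i|$. For large $T$ the data~\eqref{Tdata} satisfy~\eqref{data} with $C$ independent of $T$. They converge pointwise to
\begin{equation}\label{Adata}
A_i=\gamma_i\Ai_i,\qquad B_i=\Ai_i/\gamma_i,\qquad V_{ij}(\xi)=\frac{e^{-\xi^2/4(\tau_i-\tau_j)}}{\sqrt{4\pi(\tau_i-\tau_j)}} .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{asym}]
By~\eqref{hyp} and Taylor expansion of $\log E_i$ at $0$,
\begin{equation}\label{taylor}
\widehat E_i(w):=E_i(w/\sigma)e^{-\mu_iw/\sigma}\longrightarrow e^{w^3/3+\tau_iw^2}
\end{equation}
locally uniformly. Put $\e=\kappa/\sigma$ and $z=\mu_i+\sigma\xi$.

Write $a_i(z)$ as an integral over the clockwise circle $w=p-(p-\e)e^{-\I\vartheta}$, and substitute $t=\sigma(p-\e)\vartheta$. This gives
\[
A_i^T(\xi)=\frac1{2\pi}\int_{|\vartheta|\le\pi}E_i(w)e^{-wz}e^{-\I\vartheta}\,dt .
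\]
Let $d=(p-\e)(1-\cos\vartheta)$. On the circle, $|p-w|$ is constant, $\operatorname{Re}w=\e+d$, and $|\rho+w|^2=(\rho+\e)^2+2d$. Therefore
\[
|E_i(w)e^{-wz}|=E_i(\e)e^{-(\e+d)z}\Big(1+\frac{2d}{(\rho+\e)^2}\Big)^{y_i/2}
\le\widehat E_i(\kappa)\,e^{-\kappa\xi}\exp\Big(-d\Big[z-\frac{y_i}{(\rho+\e)^2}\Big]\Big).
\]
For $\xi\ge s_i$ the square bracket is at least
\[
p\Big(\frac{x_i}{p^2}-\frac{y_i}{\rho^2}\Big)+\frac{2y_i\e}{\rho^3}+O(\sigma)=2p\,\big(\tau_i+\kappa+o(1)\big)\,\sigma^2 .
\]
Also $d\ge2t^2/(\pi\sigma)^2$. So the integrand is bounded by $Ce^{-\kappa\xi-ct^2}$ with $c>0$, which proves the bound on $A_i^T$. For fixed $t$ we have $\sigma w\to\kappa+\I t$. Dominated convergence, \eqref{taylor} and~\eqref{airy1} give $A_i^T\to A_i$.

The substitution $w\mapsto-w$ turns $b_i$ into $a_i$, with $(x_i,p)$ and $(y_i,\rho)$ exchanged. This exchange preserves $\mu_i$ and $\sigma$ and reverses the sign of $\tau_i$. So the claims for $B_i^T$ follow.

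The density $V^T_{ij}$ has transform $\widehat E_i/\widehat E_j$. Hence, for either sign,
\[
V^T_{ij}(\xi)=\frac1{2\pi\I}\int_{\pm\kappa+\I\R}\frac{\widehat E_i(w)}{\widehat E_j(w)}e^{-w\xi}\,dw .
\]
The ratio is an exponential divided by $n=(x_i-x_j)+(y_j-y_i)$ linear factors, and $n\ge2c\sigma^2$ for some $c>0$ by~\eqref{hyp}. Since $p\pm\e$ and $\rho\pm\e$ lie in $(0,1)$, the modulus of the ratio at $\pm\kappa+\I t$ is at most its value at $\pm\kappa$ times
\[
(1+t^2/\sigma^2)^{-n/2}\le(1+ct^2)^{-1},
\]
by Bernoulli's inequality. Choosing the sign of $\xi$ gives the bound on $V^T_{ij}$. By dominated convergence, $V^T_{ij}$ tends to the inverse transform of $e^{(\tau_i-\tau_j)w^2}$, which is $V_{ij}$.
\end{proof}

\section{Proof of the main theorem}\label{S5}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\omega=1+\max_i|\tau_i|$, and take $\kappa=2\omega$ and $\alpha_i=\omega-\tau_i$. From now on $K,f,h,R,\Delta,\cH$ refer to the Airy data~\eqref{Adata}, and a superscript $T$ refers to~\eqref{Tdata}.

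By Proposition~\ref{asym} and dominated convergence, $K^T,f^T,h^T,R^T$ converge pointwise to $K,f,h,R$, and they satisfy~\eqref{bounds} uniformly in $T$. By Hadamard's bound, $\Delta^T(s)\to\Delta(s)$. This limit is positive by Lemma~\ref{pos}. The bounds~\eqref{bounds} also give $K^T\to K$ in Hilbert--Schmidt norm on $L^2_\alpha$, $f^T\to f$ in $L^2_\alpha$, and $h^T\to h$ in the dual. Inversion is continuous, so
\begin{equation}\label{conv}
\cH^T(s)\to\cH(s)\qquad\text{for every }s\in\R^m .
\end{equation}
By Lemma~\ref{match}, $\cH(s)=g_m(\tau,s)\det(\Id-\widehat K)$.

The function $\cH$ is continuously differentiable. To see this, translate the $i$-th component of $X_s$ to $(0,\infty)$. Then $s$ enters only through the term $s_1$ in $R$ and through translations of the functions~\eqref{Adata}, whose derivatives again satisfy~\eqref{data}. So $K,f,h,R$ are $C^1$ in $s$ in the norms just used, and Hadamard's bound allows termwise differentiation of the series for $\Delta$.

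Let $F_T(s)=\Pb(G(x_i,y_i)\le\mu_i+\sigma s_i\ \forall i)$ and $\one=(1,\dots,1)$. By Proposition~\ref{exact},
\[
\cH^T(s)=\int_0^\infty F_T(s-r\one)\,dr
\]
for large $T$. Let $P_T$ be the probability in~\eqref{limit}, and fix $\e>0$. By~\eqref{hyp}, $F_T(s-\e\one)\le P_T\le F_T(s+\e\one)$ for large $T$. Since $F_T$ is increasing,
\[
\frac{\cH^T(s-\e\one)-\cH^T(s-2\e\one)}{\e}\le P_T\le\frac{\cH^T(s+2\e\one)-\cH^T(s+\e\one)}{\e}.
\]
Let $T\to\infty$, using~\eqref{conv}, and then let $\e\to0$. Both bounds tend to $\sum_k\partial\cH/\partial s_k$, which proves~\eqref{limit}.
\end{proof}

\begin{remark}
Only~\eqref{hyp} and the down-right order of the points were used. So~\eqref{limit} holds for any points and thresholds with these two properties, whether or not the points lie near one antidiagonal.
\end{remark}

\appendix

\section{Identification of the limit}\label{AppA}

We use two standard integrals. The first is the defining integral of $\Ai$ after the shift $w\mapsto w-\tau$: for $\kappa+\tau>0$,
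\begin{equation}\label{airy1}
\frac1{2\pi\I}\int_{\kappa+\I\R}e^{w^3/3+\tau w^2-\xi w}\,dw=e^{\frac23\tau^3+\tau\xi}\Ai(\xi+\tau^2).
\end{equation}
The second is~\cite[(2.20)]{Jo03}: for $t>0$,
\begin{equation}\label{airy2}
\int_\R e^{t\lambda}\Ai(a+\lambda)\Ai(b+\lambda)\,d\lambda=\frac1{\sqrt{4\pi t}}\exp\Big(\frac{t^3}{12}-\frac{(a+b)t}2-\frac{(a-b)^2}{4t}\Big).
\end{equation}

\begin{lem}\label{match}
For the data~\eqref{Adata}, $\Delta(s)=\det(\Id-\widehat K)$. If $\Delta(s)\ne0$, then $\Id-\widehat K$ is invertible on $L^2(X_s)$ and $\cH(s)=g_m(\tau,s)\Delta(s)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{match}]
For $t=\tau_i-\tau_j$, $a=\xi+\tau_i^2$ and $b=\eta+\tau_j^2$, the right side of~\eqref{airy2} is $V_{ij}(\xi-\eta)\gamma_j(\eta)/\gamma_i(\xi)$. Substituting~\eqref{Adata} into~\eqref{objects} therefore gives
\[
\widehat K_{ij}(\xi,\eta)=\frac{\gamma_j(\eta)}{\gamma_i(\xi)}K_{ij}(\xi,\eta),\qquad\Phi_i=f_i/\gamma_i,\qquad\Psi_j=\gamma_jh_j,\qquad\mathcal R=R .
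\]
So the two Fredholm series agree term by term. The first bound in~\eqref{bounds} requires only that the $\alpha_i$ decrease strictly and that $|\alpha_i|<\kappa$. Taking $\alpha_i=-\tau_i$ there shows that Fredholm's theory applies to $\widehat K$ on $L^2(X_s)$, which gives the invertibility. With the weights of Section~\ref{S5}, division by $\gamma$ maps $L^2_\alpha$ into $L^2(X_s)$, since $\omega>0$. Hence $(\Id-\widehat K)^{-1}\Phi=\gamma^{-1}(\Id-K)^{-1}f$. Its pairing with $\Psi$ converges absolutely and equals $\langle h,(\Id-K)^{-1}f\rangle$.
\end{proof}

\section{Invertibility}\label{AppB}

\begin{lem}\label{pos}
For the data~\eqref{Adata}, $\Delta(s)>0$ for every $s\in\R^m$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{pos}]
Harris's inequality~\cite{Har} states that decreasing events of independent variables are positively correlated. Hence $H^\circ(u)\ge\prod_i\Pb(G^\circ(x_i,y_i)\le u_i)$. Apply Proposition~\ref{exact} and the convergence $\Delta^T\to\Delta$ to the left side, and their case $m=1$ to each factor on the right. We obtain
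\[
\Delta(s)\ge\prod_{i=1}^mF_{\rm GUE}(s_i+\tau_i^2),
\]
where $F_{\rm GUE}(t)$ is the Fredholm determinant of the Airy kernel on $(t,\infty)$. By~\cite{TW}, $F_{\rm GUE}(t)=\exp(-\int_t^\infty(z-t)q(z)^2dz)$, with $q$ the Hastings--McLeod solution of Painlev\'e~II. In particular it is positive.
\end{proof}

\end{document}
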